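\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\OO}{\mathcal O}
\newcommand{\MM}{\mathcal M}
\newcommand{\UU}{\mathcal U}
\newcommand{\WW}{\mathcal W}
\newcommand{\XX}{\mathcal X}
\newcommand{\YY}{\mathcal Y}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\TT}{\mathcal T}
\newcommand{\BB}{\mathcal B}
\newcommand{\A}{\mathbb A}
\newcommand{\G}{\mathbb G}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mg}{\mathfrak m}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\cusp}{\mathrm{cusp}}
\newcommand{\MZ}{\ov{\MM}_{2,2}(\ZZ)}
\newcommand{\Uns}{\UU^{ns}_{2,2}}
\newcommand{\Ubar}{\ov{\UU}^{ns}_{2,2}}
\newcommand{\Util}{\wt{\UU}^{ns}_{2,2}}

\numberwithin{equation}{subsection}
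\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title[Blowing down the Weierstrass divisor]{Blowing down the Weierstrass
divisor in $\ov{\MM}_{2,2}(\ZZ)$ by rescaling a sextic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Johnson and Polishchuk proved that a GIT moduli stack of two-pointed genus $2$
curves with nonspecial divisors is obtained from Smyth's stack $\MZ$ by
contracting the Weierstrass divisor to a point. We give a short proof, in which
the contraction is the map $a_i\mapsto s^ia_i$ on the coefficients of a sextic.
This identifies it as a weighted blow-up with weights $(2,3,4,5,6)$, and shows
that the coarse space of $\MZ$ is projective over $\Z[1/6]$.
\end{abstract}

\maketitle

\section*{Introduction}

Two compactifications of $\MM_{g,n}$ can be hard to compare when one is defined
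by conditions on curves and the other by geometric invariant theory. For $g=n=2$
such a comparison was made by Johnson and Polishchuk \cite{JP}, following the
one-pointed case in \cite{P-contr}. On one side is Smyth's stack $\MZ$, whose
points arise from stable curves by contracting the unmarked components
\cite{Smyth}. On the other is $\Ubar$, a GIT quotient by $\G_m^2$ of the affine
scheme of curves with ample nonspecial divisor $p_1+p_2$ constructed in
\cite{P-ainf}. Let $\ov{\WW}\subset\MZ$ be the closure of the locus of smooth
curves with $h^1(p_1+p_2)\neq0$. By \cite[Thm.\ 4.14]{JP}, $\ov{\WW}$ is the
whole locus $h^1(p_1+p_2)\neq0$, and there is a morphism
$$\phi:\MZ\to\Ubar$$
that is an isomorphism off $\ov{\WW}$ and sends $\ov{\WW}$ to one point $[C^0]$,
a union of two osculating projective lines.

The purpose of this paper is to give a simpler proof of this theorem (see Theorem
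\ref{main-thm}). The proof in \cite{JP}, the only one we know of, finds the
GIT-stable curves case by case. It then constructs $\phi$ on a space of
three-pointed curves by estimating poles of Laurent coefficients, and descends it
using a study of the singularities and strata of $\MZ$. We replace these steps by
one chart that contains both $\ov{\WW}$ and $[C^0]$. It consists of the curves
$$y^2=x^6+a_2x^4z^2+\dots+a_6z^6,\qquad p_1=(1:0:1),\quad p_2=(1:s:w),$$
in coordinates $(x:z:y)$, up to rescaling $z$. Here $\ov{\WW}$ is given by $s=0$.
For $s\neq0$ we can rescale $s$ to $1$, which replaces $a_i$ by $s^ia_i$. This
formula still makes sense at $s=0$, and it is the map $\phi$.

To globalize, we check that every $\ZZ$-stable curve lies in this chart or is
GIT-stable (Lemmas \ref{unstable-lem} and \ref{special-lem}), and that $\Ubar$
is integral (Proposition \ref{domain-prop}). Properness of $\MZ$ does the rest.
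Besides standard facts, we quote only the theorems of \cite{P-ainf} and
\cite{Smyth} that construct the two moduli spaces. No result of \cite{JP} is
assumed.

The proof also shows that $\phi$ is a weighted blow-up. Hence
$\ov{\WW}\simeq\PP(2,3,4,5,6)$, as in \cite[Prop.\ 4.18]{JP}, and the coarse
space of $\MZ$ is projective over $\Z[1/6]$, which \cite[Thm.\ 4.17]{JP} proves
over $\Q$. In Section \ref{geom-sec}, which is not needed for the main theorem,
we recover the description of all three GIT stabilities in
\cite[Thm.\ 3.4]{JP}.

Several ingredients come from earlier work. The determinantal equations in
Proposition \ref{domain-prop} were found in \cite[Prop.\ 1.3]{JP} by a full
Gr\"obner basis computation; we need only their quadratic parts, which we derive
by hand. Stability is read off from weights as in \cite[Prop.\ 2.2]{JP}, and the
idea that vanishing coordinates force a cuspidal curve appears in
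\cite[Sec.\ 2.4]{P-krich} and \cite[Lem.\ 4.16]{JP}. Our sextics form the
classical versal deformation of the singularity $y^2=x^6$. For its relation to
hyperelliptic curves with conjugate marked points see \cite{Fed} and \cite{Bat}.
The chart is an instance of variation of GIT at a curve with $\G_m$-action, as
used in the Hassett--Keel program \cite{AFSW}, \cite{FG}. A description of
$\ov{\MM}_{1,2}$ as a weighted blow-up is given in \cite{Inch}.

\medskip

{\it Convention}. The base ring is $\Lambda=\Z[1/6]$, so the point $[C^0]$ is a
section over $\Spec\Lambda$. Curves are reduced, connected and projective, and
genus means arithmetic genus. Statements about individual curves refer to
geometric points. We write $\XX$ for the stack of genus $2$ curves with two
distinct smooth marked points such that $p_1+p_2$ is ample. It is open in the
algebraic stack of all two-pointed curves \cite[App.\ B]{Smyth}. For a curve $C$
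in $\XX$ we have $C=C_1\cup C_2$, where $C_i$ is the irreducible component
through $p_i$ (possibly $C_1=C_2$).

\section{Curves with nonspecial divisors}

\subsection{Canonical generators}

Let $\Uns\subset\XX$ be the open substack where $h^1(p_1+p_2)=0$. Let
$\Util\to\Uns$ be the $\G_m^2$-torsor of nonzero tangent vectors at $p_1,p_2$,
and let $t_i$ denote a local parameter at $p_i$ compatible with the tangent
vector. The following is the case $g=2$ of
\cite[Lem.\ 1.2.1, Thm.\ 1.2.4]{P-ainf}. In it $\{i,j\}=\{1,2\}$.

\begin{thm}[Polishchuk]\label{gen-thm}
The stack $\Util$ is an affine scheme $\Spec R$. On the universal curve there are
functions $f_i\in H^0(\OO(2p_i+p_j))$ and $h_i\in H^0(\OO(3p_i+p_j))$, with
leading terms $t_i^{-2}$ and $t_i^{-3}$ at $p_i$, such that
\begin{align*}
f_1f_2&\in\langle h_1,h_2,f_1,f_2,1\rangle,&
f_ih_j&\in\langle f_j^2,h_1,h_2,f_1,f_2,1\rangle,\\
h_1h_2&\in\langle f_1^2,f_2^2,h_1,h_2,f_1,f_2,1\rangle,&
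h_i^2-f_i^3&\in\langle h_j,f_1,f_2,1\rangle,
\end{align*}
where brackets denote the $R$-span. These conditions determine $f_i,h_i$, also
after any base change. The monomials $1$, $f_i^{n+1}$, $f_i^nh_i$ $(n\ge0)$ form
an $R$-basis of $A=\OO(C\setminus\{p_1,p_2\})$, and the coefficients of the above
relations generate $R$ as a $\Lambda$-algebra.
\end{thm}

The torus action grades $R$ and $A$ by $\Z^2$, with $f_1,h_1,f_2,h_2$ of weights
$(2,0)$, $(3,0)$, $(0,2)$, $(0,3)$. Every coefficient in the relations is
homogeneous of positive total degree. So the ideal $\mg\subset R$ generated by
the coefficients is the irrelevant ideal for the total degree.

We translate the generators to remove two terms. Let $\gamma/3$ and $\eta/2$ be
the coefficients of $f_2$ in $f_1f_2$ and in $f_2h_1$, and put
$$f=f_1-\gamma/3,\qquad h=h_1-\eta/2.$$
A prime will denote the effect of exchanging $p_1$ and $p_2$. The relations
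become
\begin{equation}\label{rel-eq}
\begin{aligned}
ff'&=\alpha h'+\alpha'h+c,\\
fh'&=\alpha f'^2+\beta'h+\nu h'+\delta f'+d,\\
hh'&=\beta f'^2+\beta'f^2+\varepsilon h'+\varepsilon'h+\psi f'+\psi'f+u,\\
h^2-f^3&=\gamma f^2+\pi f-\eta h+\lambda h'+\mu f'+\sigma,
\end{aligned}
\end{equation}
together with their primed versions, where $c'=c$ and $u'=u$. Here $\alpha$ and
$\beta$ are the coefficients of $t_2^{-1}$ in $f$ and $h$ at $p_2$; comparing
leading poles at $p_1$ and $p_2$ shows that they occur as indicated. The
coefficients in \eqref{rel-eq} lie in $\mg$ and still generate $R$, since
$\gamma,\eta$ are among them. From now on we use the monomial basis of $A$ formed
from $f,h,f',h'$.

\subsection{Integrality}

\begin{prop}\label{domain-prop}
The ring $R$ is a domain, and it is generated by the ten elements
$\alpha,\beta,\gamma,\eta,\pi,\alpha',\beta',\gamma',\eta',\pi'$.
\end{prop}

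\begin{proof}
Substitute \eqref{rel-eq} for the products in parentheses in $f(f'h)=h(ff')$,
$f(hh')=h(fh')$ and $f'(h^2)=h(f'h)$. In the last identity also expand
$f^3f'=f^2(ff')$. We get
\begin{align}
\nu'fh+\delta'f^2+d'f-ch&=\alpha'(h^2-f^3)+(\alpha h-\beta f)h',\tag{A}\\
\varepsilon'fh+\psi'f^2+uf-dh&=\beta'(h^2-f^3)+(\alpha h-\beta f)f'^2\tag{B}\\
&\qquad+(\nu h-\varepsilon f)h'+(\delta h-\psi f)f',\notag\\
\lambda f'h'+\mu f'^2+\sigma f'&=(\eta h-\pi f-\gamma f^2)f'
 +(\beta h-\alpha f^2)h'\tag{C}\\
&\qquad+(\nu'h+\delta'f+d')h-cf^2.\notag
\end{align}
The left sides are written in the basis. Since $ff'$, $fh'$, $f'h$, $hh'$ and
$h^2-f^3$ lie in $\mg A$, the right sides of (A) and (B) lie in $\mg^2A$. Hence
$\nu,\delta,d,c,\varepsilon,\psi,u$ and their primes lie in $\mg^2$. Then (C)
gives $\lambda,\mu,\sigma\in\mg^2$. So the ten elements span $\mg/\mg^2$, and
they generate $R$ by the graded Nakayama lemma.

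Now we work modulo $\mg^3$. The right side of (A) is congruent to
$$\alpha'(\gamma f^2+\pi f-\eta h)+\beta'(\alpha f^2-\beta h).$$
That of (B) is congruent to $\beta'(\gamma f^2+\pi f-\eta h)$, because
$(\alpha h-\beta f)f'^2\equiv\alpha'(\alpha f^2-\beta h)f'\equiv0$. Comparing the
coefficients of $f$ and of $h$, we find
$$d'\equiv\alpha'\pi,\qquad c\equiv\alpha'\eta+\beta\beta',\qquad
u\equiv\beta'\pi,\qquad d\equiv\beta'\eta.$$
In (C) only the term $(\eta h-\pi f)f'$ contributes to the coefficient of $h'$,
since $f^2f'-\alpha'fh$ and $f^2h'-\beta'fh$ lie in $\mg^2A$. This gives
$\alpha\pi\equiv\beta\eta$. Using $c=c'$, $u=u'$ and the two expressions for $d$,
we obtain
$$\alpha\eta'\equiv\alpha'\eta,\qquad\beta\pi'\equiv\beta'\pi,\qquad
\alpha\pi'\equiv\beta'\eta,\qquad\alpha\pi\equiv\beta\eta.$$
These congruences and their primes say that the $2\times2$ minors of
$$\begin{pmatrix}\alpha&\alpha'&\beta&\beta'\\ \eta&\eta'&\pi&\pi'\end{pmatrix}$$
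lie in $\mg^3$. Thus there is a surjection $P\to\gr_\mg R$, where $P$ is the
polynomial ring in $\gamma,\gamma'$ over the homogeneous coordinate ring of the
Segre embedding of $\PP^1_\Lambda\times\PP^3_\Lambda$.

The ring $P$ is a domain with $\dim P_\Q=7$. On the other hand, $R$ is positively
graded, so $\dim(\gr_\mg R)_\Q=\dim R_\Q$. This is at least $7$, since $\Util$
contains a $\G_m^2$-torsor over a dense open part of $\MM_{2,2}$. So the kernel
of $P\to\gr_\mg R$ vanishes over $\Q$, and hence vanishes. Therefore $\gr_\mg R$
is a domain. As $\bigcap_n\mg^n=0$, so is $R$.
\end{proof}

\section{GIT stabilities}

\subsection{The chambers}\label{chamber-sec}

The weights of $\alpha,\beta,\gamma,\eta,\pi$ are
$$(2,-1),\quad(3,-1),\quad(2,0),\quad(3,0),\quad(4,0),$$
and a prime exchanges the two entries. The ten weights lie on six rays, which
bound five chambers. For a character $\chi$ inside a chamber, a point of $\Util$
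is $\chi$-semistable exactly when, on each side of the ray through $\chi$, some
generator does not vanish at it. Such a point has finite stabilizer, so it is
stable. Hence the quotient stack of the stable locus is a separated open substack
of $\Uns$, and its coarse space $\Proj\bigoplus_{n\ge0}R_{n\chi}$ is projective
over $\Lambda$ (cf.\ \cite[Sec.\ 2.4]{P-ainf}).

Up to exchanging the marked points there are three stabilities, which we label
as in \cite{JP}:
\begin{itemize}
\item[(i)] one of $\alpha,\beta,\gamma,\eta,\pi$ is nonzero, and so is one of the
other five generators;
\item[(ii)] one of $\alpha,\beta$ is nonzero, and so is one of the other eight;
\item[(iii)] $\alpha$ is nonzero, and so is one of the other nine.
\end{itemize}
The first corresponds to the positive quadrant, and $\Ubar$ is by definition the
stack of (i)-stable curves. It is integral by Proposition \ref{domain-prop}.

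\subsection{A sufficient condition for (i)-stability}

Following \cite{Smyth}, call a point of the normalization of $C$ {\it
distinguished} if it lies over a marked or singular point. Call $(C,p_1,p_2)$
{\it prestable} if every rational component of the normalization has at least
three distinguished points.

\begin{lem}\label{unstable-lem}
A curve in $\Uns$ is (i)-stable if it is prestable, or if
$h^1(2p_1)=h^1(2p_2)=0$.
\end{lem}

\begin{proof}
Suppose the curve is not (i)-stable, say $\alpha=\beta=\gamma=\eta=\pi=0$. The
weights of the primed generators have first entry $\le0$. So every function whose
weight has positive first entry vanishes at our point. This applies to
$c,\lambda,\mu,\sigma$, and \eqref{rel-eq} gives
$$h^2=f^3,\qquad ff'=\alpha'h.$$
Since $\alpha=\beta=0$, both $f$ and $h$ are regular at $p_2$. In particular
$h^0(2p_1)\ge2$, that is, $h^1(2p_1)\neq0$.

The second equation shows that $f(p_2)=0$. If $C$ is reducible, then $f$ is
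regular on $C_2$ and so vanishes there. On the normalization of $C_1$ the
function $\zeta=h/f$ satisfies $\zeta^2=f$. Its only pole is a simple pole at
$p_1$, so it identifies the normalization with $\PP^1$. Where $f\neq0,\infty$,
the coordinate $\zeta$ is regular on $C$ itself, so $C$ is smooth there. Thus
only $\zeta=0$ and $\zeta=\infty$ can be distinguished, and the curve is not
prestable.
\end{proof}

\section{Comparison with $\ZZ$-stability}

\subsection{$\ZZ$-stable curves}

A smoothable pointed curve $C$ is {\it $\ZZ$-stable} if there are a
Deligne--Mumford stable curve $C^s$ and a surjective pointed map $C^s\to C$ with
connected fibers of the following kind. It is an isomorphism away from the union
of the unmarked components. It contracts each connected component $Z$ of that
union to a singularity of the same genus as $Z$, with one branch for each point
where $Z$ is attached. In particular, the marked points of $C$ are smooth and
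distinct, and every component of $C$ contains one. So for $g=n=2$ the
$\ZZ$-stable curves lie in $\XX$. We use the following case of
\cite[Thm.\ 1.9, Ex.\ 1.12]{Smyth}.

\begin{thm}[Smyth]\label{smyth-thm}
The $\ZZ$-stable curves are prestable. They form an open substack $\MZ$ of the
irreducible component containing $\MM_{2,2}$ of the stack of all two-pointed
curves of genus $2$. The stack $\MZ$ is proper over the base.
\end{thm}

\subsection{The chart of double covers}

For $a=(a_2,\dots,a_6)\in\A^5$ let $H_a\subset\PP(1,1,3)$ be the curve
$$y^2=F_a(x,z):=x^6+\sum_{i=2}^6a_ix^{6-i}z^i,$$
with the marked point $p_1=(x:z:y)=(1:0:1)$. The map $\kappa=(x:z)$ is a flat
double cover of $\PP^1$, \'etale where $y\neq0$, and
$\kappa_*\OO=\OO\oplus\OO(-3)$. So $H_a$ is reduced, connected and of genus $2$.
Its dualizing sheaf is $\omega=\kappa^*\OO(1)$, and $x,z$ is a basis of
$H^0(\omega)$.

Let $T\subset\A^7$ be the locally closed subscheme of triples $(a,s,w)$ such that
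$$w^2=F_a(1,s),\qquad w\neq0,1,$$
and such that $p_1+p_2$ is ample on $H_a$, where $p_2=(1:s:w)$. The substitution
$z\mapsto\tau^{-1}z$ defines an action of $\G_m$ on this family of pointed
curves, with weights $(2,\dots,6)$ on $a$, $-1$ on $s$ and $0$ on $w$. Put
$\TT=[T/\G_m]$. Since $h^1(D)=h^0(\omega(-D))$, for the curves in $\TT$ we have
\begin{equation}\label{h1-eq}
h^1(2p_1)=h^1(2p_2)=0,\qquad\text{and}\qquad h^1(p_1+p_2)\neq0\iff s=0.
\end{equation}

The curve $H_0$ is the union of the smooth rational curves $y=\pm x^3$, which
meet at one point, in a subscheme of length $3$. Each of them carries one marked
point, so the curves in $\TT$ with $a=0$ are not prestable. We denote by $C^0$
the pointed curve with $(a,s,w)=(0,1,-1)$.

\begin{lem}\label{chart-lem}
The morphism $\TT\to\XX$ is an open immersion.
\end{lem}

\begin{proof}
Consider the following conditions on a family in $\XX$: the fibers are
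Gorenstein, $\omega$ is ample and globally generated on them, and the canonical
map $\kappa$ is \'etale at $p_1$. They are open, because the direct image of
$\omega$ is a rank $2$ bundle that commutes with base change. They hold for
$H_a$.

Under these conditions $\kappa$ is a finite map of degree $2$ to a
$\PP^1$-bundle. It is flat, because it is flat on each fiber. The trace splits
$\kappa_*\OO$ as the sum of $\OO$ and a line bundle, which has degree $-3$ on
the fibers since $\chi(\OO_C)=-1$. So, locally on the base, the family is
$y^2=F(x,z)$ for a sextic form $F$. Choose the coordinates so that
$\kappa(p_1)=(1:0)$, and rescale $y$ so that $p_1=(1:0:1)$. Then $F$ is monic in
$x$. As $6$ is invertible, a substitution $x\mapsto x+ez$ brings it to the form
$F_a$.

An isomorphism between two families $(H_a,p_1)$ respects $\kappa$, the trace
splitting and $p_1$. So it has the form $(x:z:y)\mapsto(x+ez:\tau^{-1}z:y)$, and
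the coefficient of $x^5z$ forces $e=0$. The normal form is therefore unique up to
a unique element of $\G_m$. Now $\TT$ is cut out by the further open conditions
$x(p_2)\neq0$ and $(y/x^3)(p_2)\neq0,1$.
\end{proof}

\begin{lem}\label{special-lem}
Every prestable curve in $\XX$ with $h^1(p_1+p_2)\neq0$ lies in $\TT$.
\end{lem}

\begin{proof}
By Riemann--Roch, $\OO(p_1+p_2)$ has a nonconstant section, which defines a
morphism $\kappa:C\to\PP^1$. Suppose it has only one pole, say $p_1$. Then it
maps $C_1$ isomorphically to $\PP^1$. Hence $C$ is reducible and $\kappa$ is
constant on $C_2$, so $C_1$ meets $C_2$ in a single point. This contradicts
prestability.

Thus $\kappa^{-1}(\infty)$ is the ample divisor $p_1+p_2$, and $\kappa$ is a
finite flat double cover, \'etale over $\infty$. The coordinate changes in the
preceding proof identify $(C,p_1)$ with some $(H_a,p_1)$, and then
$p_2=(1:0:-1)$.
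\end{proof}

\subsection{The blow-down}

The {\it weighted blow-up} of the origin in $\A^5=\Spec\Lambda[b_2,\dots,b_6]$,
with weights $(2,\dots,6)$, is the morphism
$$\BB=\bigl[\bigl((\A^5\setminus0)\times\A^1\bigr)/\G_m\bigr]\to\A^5,\qquad
(a,s)\mapsto(b_i=s^ia_i),$$
where $a_i$ has weight $i$ and $s$ has weight $-1$. The stack $\BB$ is the total
space of $\OO(-1)$ on the weighted projective stack $\PP(2,3,4,5,6)$, so it is
smooth and separated. The morphism sends the zero section $s=0$ to the origin,
and maps its complement isomorphically to $\A^5\setminus0$.

Let $V\subset T$ be the slice $s=1$, with coordinates written as $(b,w)$. It is
isomorphic to the open substack $s\neq0$ of $\TT$. By \eqref{h1-eq} and Lemmas
\ref{unstable-lem} and \ref{chart-lem}, we have inclusions of open substacks of
$\XX$,
\begin{equation}\label{V-eq}
\TT\cap\Uns=V\subset\Ubar.
\end{equation}
On $V$ we have $w^2=1+b_2+\dots+b_6$ and $w\neq0,1$. So $b:V\to\A^5$ is \'etale,
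and the preimage of the origin is the point $(0,-1)=[C^0]$. This point is closed
in $\Ubar$, being a section of a separated stack.

\begin{thm}\label{main-thm}
Let $\ov{\WW}\subset\MZ$ be the closure of the locus $h^1(p_1+p_2)\neq0$ in
$\MM_{2,2}$.

(1) $\ov{\WW}$ is the locus of all $\ZZ$-stable curves with $h^1(p_1+p_2)\neq0$.
It is isomorphic to $\PP(2,3,4,5,6)$.

(2) We have $\MZ\setminus\ov{\WW}=\Ubar\setminus[C^0]$ as open substacks of
$\XX$. This identification extends to a morphism
$$\phi:\MZ\to\Ubar$$
that sends $\ov{\WW}$ to the point $[C^0]$, the union of two osculating
projective lines.

(3) The morphism $\phi$ is the weighted blow-up of $[C^0]$ with weights
$(2,\dots,6)$ in the \'etale coordinates $b_2,\dots,b_6$. That is,
$\phi^{-1}(V)\simeq\BB\times_{\A^5}V$ over $V$.
\end{thm}

\begin{proof}
Consider the $\G_m$-invariant map
$$\rho:T\to V,\qquad(a,s,w)\mapsto(s^2a_2,\dots,s^6a_6,w).$$
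We claim that it is well defined and identifies $T$ with $\A^6\times_{\A^5}V$.
The conditions $w^2=1+\sum s^ia_i$ and $w\neq0,1$ are pulled back from $V$, so
only ampleness needs checking. For $s\neq0$ the triple $(a,s,w)$ and its image
define isomorphic pointed curves. For $s=0$ we have $w=-1$ and the image is
$[C^0]$; the divisor $p_1+p_2$ is a fiber of $\kappa$, so it is ample too. This
proves the claim. Hence the open substack $\TT^+\subset\TT$ given by $a\neq0$ is
$\BB\times_{\A^5}V$.

Define an open substack of $\XX$ by
$$\YY=\bigl(\Ubar\setminus[C^0]\bigr)\cup\TT^+.$$
By \eqref{V-eq} the two pieces intersect in $V\setminus[C^0]$, where $\rho$ is
the identity. So the inclusion of the first piece and the map $\rho$ on the
second glue to a morphism $\phi:\YY\to\Ubar$. It is the identity over
$\Ubar\setminus[C^0]$, and it is $\BB\times_{\A^5}V\to V$ over $V$. In particular
$\YY$ is separated. It is also integral, since $\Ubar$ is integral and
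$V\setminus[C^0]$ is dense in the smooth stack $\TT^+$.

We show that $\YY=\MZ$. A $\ZZ$-stable curve is prestable. If it is nonspecial,
it lies in $\Ubar$ by Lemma \ref{unstable-lem}. Otherwise it lies in $\TT$ by
Lemma \ref{special-lem}. The curves with $a=0$, including $C^0$, are not
prestable, so in both cases it lies in $\YY$. Being integral and open, and
containing smooth curves, $\YY$ is an open substack of the component in Theorem
\ref{smyth-thm}. Hence $\MZ$ is a nonempty open substack of $\YY$. It is also
closed, because it is proper and $\YY$ is separated. Therefore $\MZ=\YY$.

By \eqref{h1-eq}, the locus $h^1(p_1+p_2)\neq0$ in $\YY$ is the divisor $s=0$ in
$\TT^+$. This is the exceptional divisor $\PP(2,3,4,5,6)$ of $\phi$. It is
irreducible, and its smooth curves, given by the sextics with distinct roots,
form a nonempty open subset. So it equals $\ov{\WW}$, and all three assertions
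follow.
\end{proof}

\subsection{Projectivity}

\begin{cor}
The coarse moduli space of $\MZ$ is projective over $\Z[1/6]$.
\end{cor}

\begin{proof}
Let $I_n\subset\Lambda[b_2,\dots,b_6]$ be the ideal spanned by the monomials of
weight $\ge n$, where $b_i$ has weight $i$. For $n\ge0$ the degree $n$ part of
$\Lambda[a,s]$ is $s^{-n}I_n$. So the coarse space of $\BB$ is
$\Proj\bigoplus_{n\ge0}I_n$, which is the blow-up of $I_N$ for sufficiently
divisible $N$. By Theorem \ref{main-thm}, the coarse space of $\MZ$ is therefore
a blow-up of the projective coarse space of $\Ubar$, along a subscheme supported
at $[C^0]$.
\end{proof}

\section{Geometric description of the stabilities}\label{geom-sec}

For a reducible curve in $\Uns$ over $k$, let $g_i$ be the genus of $C_i$, and
let $\ell$ be the length of $\xi=C_1\cap C_2$. Then $g_1+g_2+\ell=3$. If
$\ell=1$ then $g_1=g_2=1$, since $g_i=0$ would give $h^0(p_i)=2$.

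For $(\alpha,\beta)\neq(0,0)$ let $C^{\cusp}_{\alpha,\beta}$ be obtained by
gluing $\Spec k[\zeta^2,\zeta^3]$ to $\Spec k[\theta]$ along
$\xi=\Spec k[\theta]/(\theta^2)$, via $\zeta^2\mapsto\alpha\theta$ and
$\zeta^3\mapsto\beta\theta$, and adding $p_1$ and $p_2$ at infinity. These curves
lie in $\Uns$: a section of $\OO(p_1+p_2)$ is constant on $C_1$, hence on $\xi$,
hence on $C_2$. They are exactly the curves with $\ell=2$ and $g_1=1$ for which
the support of $\xi$ is a cusp of $C_1$.

\begin{thm}[{cf.\ \cite[Thm.\ 3.4]{JP}}]
A curve in $\Uns$ is
\begin{itemize}
\item (i)-stable if and only if it is prestable or isomorphic to $C^0$;
\item (ii)-stable if and only if $h^1(3p_1)=0$ and it is none of the curves
$C^{\cusp}_{\alpha,\beta}$;
\item (iii)-stable if and only if $h^1(2p_1)=0$ and it is not $C^{\cusp}_{1,0}$.
\end{itemize}
Explicitly, the unstable curves are the following.
\begin{itemize}
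\item[(i)] Those with $\ell=1$ and $\xi$ a cusp of $C_1$ or $C_2$, and those with
$\ell=2$ and $\xi$ supported at one point.
\item[(ii)] The reducible curves with $g_2=1$, and the curves
$C^{\cusp}_{\alpha,\beta}$.
\item[(iii)] The irreducible curves with $h^1(2p_1)\neq0$; the reducible curves
with $g_2=1$; those with $\ell=2$, $g_1=1$ and $\xi$ a fiber of the map
$|2p_1|:C_1\to\PP^1$; and $C^{\cusp}_{1,0}$.
\end{itemize}
\end{thm}

\begin{proof}
The criterion for (i) follows from Lemma \ref{unstable-lem}, \eqref{V-eq} and
Theorems \ref{smyth-thm} and \ref{main-thm}. Irreducible curves are prestable. A
reducible curve fails to be prestable exactly when the normalization of some
$C_i$ is rational and has only one point over the singular locus of $C$. This
gives the curves listed in (i), and also those with $\ell=3$ and $\xi$ supported
at one point. In the last case two affine lines are glued by
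$\theta=\zeta+e\zeta^2\bmod\zeta^3$. Nonspeciality means $e\neq0$, and we can
rescale to $e=1$. So there is only one such curve, namely $C^0$.

Since $1,f,h$ is a basis of $H^0(\OO(3p_1+p_2))$, we have $h^1(2p_1)=0$ if and
only if $\alpha\neq0$, and $h^1(3p_1)=0$ if and only if
$(\alpha,\beta)\neq(0,0)$. On $C^{\cusp}_{\alpha,\beta}$ the functions
$$f_1=(\zeta^2,\alpha\theta),\quad h_1=(\zeta^3,\beta\theta),\quad
f_2=(0,\theta^2),\quad h_2=(0,\theta^3)$$
satisfy
\begin{gather*}
f_1f_2=\alpha h_2,\quad f_1h_2=\alpha f_2^2,\quad f_2h_1=\beta h_2,\quad
h_1h_2=\beta f_2^2,\\
h_1^2-f_1^3=\beta^2f_2-\alpha^3h_2,\quad h_2^2=f_2^3.
\end{gather*}
So they are the functions of Theorem \ref{gen-thm}, and
$C^{\cusp}_{\alpha,\beta}$ is the point with coordinates $\alpha,\beta$ at which
the other eight generators vanish. The criteria for (ii) and (iii) now follow
from Section \ref{chamber-sec}.

It remains to compute $h^1(np_1)$ for $n=2,3$. If $C$ is irreducible, a nonzero
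map $\OO(3p_1)\to\omega_C$ would be injective with finite cokernel. This is
impossible, as $\chi(\OO(3p_1))=2>\chi(\omega_C)$. So $h^1(3p_1)=0$. If $C$ is
reducible, sections of $\OO(np_1)$ are constant on $C_2$, and Riemann--Roch gives
$$h^1(np_1)=h^0(C_1,\mathcal I_\xi(np_1))-(n-2).$$
The subscheme $\xi$ imposes $\ell$ independent conditions on the $4-g_1$
sections of $\OO_{C_1}(3p_1)$, so $h^1(3p_1)=g_2$. In particular
$h^1(2p_1)\neq0$ when $g_2=1$. When $g_2=0$, the group
$H^0(C_1,\mathcal I_\xi(2p_1))$ vanishes for $\ell=3$, and for $\ell=2$ it is
nonzero exactly when $\xi$ is a fiber of $|2p_1|$. This gives the lists (ii) and
(iii).
\end{proof}

\end{document}
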